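\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\W}{\bm{W}}
\newcommand{\thet}{\bm{\theta}}
\newcommand{\phat}{\hat p}
\newcommand{\vb}{\bar v}
\newcommand{\Ex}{\mathcal{E}_n}

\title{Sharp Minimax Risk and the Price of Adaptation\\ for Sparse Bayes Predictive Density Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Kullback--Leibler prediction of a Gaussian vector whose mean has at most $s$ nonzero entries among $n$. Proper Bayes predictive densities are known to be minimax to first order when $s$ is given and $s/n\to0$. We determine the minimax risk up to a bounded additive error for all $1\le s\le n$, and expand it to three terms in the sparse limit. The second term is negative and has order $s\sqrt{\log(n/s)}$.

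For unknown $s$ we find the exact price of adaptation. A nondecreasing excess risk $\Delta(s)$ can be guaranteed, up to an additive constant, if and only if $\sum_s s^{-1/2}e^{-\Delta(s)}<\infty$. Whenever it can, a proper Bayes rule does so. The price is thus about $\frac12\log s$, and an explicit hierarchical prior pays no more, apart from a term $O(s(s/n)^c)$.

A spike and Cauchy slab prior that involves neither $s$ nor the variance ratio attains the first two terms of the minimax risk, with no constraint on the size of the signals.
\end{abstract}

\section{Introduction and Main results}

This paper asks how close a Bayes predictive density can come to the minimax risk in a sparse Gaussian model, with or without knowledge of the sparsity. Earlier work is reviewed after the results have been stated.

We observe $\X$ and wish to estimate the density of $\Y$, where
\[
\X\sim N_n(\thet,I),\qquad \Y\sim N_n(\thet,rI)
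\]
are independent given $\thet$, and the variance ratio $r\in(0,\infty)$ is known. Write $\phi_t$ for the $N(0,tI)$ density in any dimension, and $\phi=\phi_1$. A predictive density estimate (\textsf{pde}) $\phat(\bm y|\bm x)$ has risk
\[
\rho(\thet,\phat)=\E_{\thet}\log\frac{\phi_r(\Y-\thet)}{\phat(\Y|\X)} .
\]
All priors in this paper are probability measures. For a prior $\Pi$, the integrated risk $B(\Pi,\phat)=\int\rho(\thet,\phat)\,\Pi(d\thet)$ is minimized by the Bayes \textsf{pde} $\phat_\Pi(\bm y|\bm x)=\int\phi_r(\bm y-\thet)\,\Pi(d\thet|\bm x)$. We denote the minimum by $B(\Pi)$.

Let $\Theta_n[s]$ be the set of $\thet\in\RR^n$ with at most $s$ nonzero entries. The minimax risk and the \emph{excess risk} of a \textsf{pde} are
\[
R_n(s)=\inf_{\phat}\sup_{\Theta_n[s]}\rho(\thet,\phat),\qquad
\Ex(s,\phat)=\sup_{\Theta_n[s]}\rho(\thet,\phat)-R_n(s).
\]
Mukherjee and Johnstone \cite{MJ15} showed that $R_n(s)\sim(1+r)^{-1}s\log(n/s)$ as $s/n\to0$. In \cite{MJ17} they constructed a `bi-grid' prior, depending on $s/n$ and $r$, whose Bayes \textsf{pde} has excess risk $o(s\log(n/s))$. They left adaptation to unknown $s$ as an open direction.

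\subsection{Main Results}

Throughout, $C$ and $c$ are positive constants that may change from line to line. Unless otherwise stated they depend only on $r$, as do the constants in $O(\cdot)$. With $\Phi$ the standard normal distribution function and $\eta\in(0,1]$ a sparsity level, put
\[
v=\frac r{1+r},\qquad \vb=1-v,\qquad z=\Phi^{-1}(v),\qquad L=\log\eta^{-1},\qquad \tau=\sqrt{2L}.
\]
Define the univariate Bayes minimax risk
\[
\beta(\eta)=\sup\{B(\pi):\ \pi\text{ a prior on }\RR,\ \pi(\{0\})\ge1-\eta\}.
\]
Our first result identifies the benchmark against which excess risk is measured.

\begin{theorem}\label{th:risk}
For all $1\le s\le n$,
\begin{equation}\label{eq:Rbeta}
n\beta(s/n)-C\le R_n(s)\le n\beta(s/n).
\end{equation}
As $\eta\to0$,
\begin{equation}\label{eq:expansion}
\beta(\eta)/\eta=\vb\log(2e/\eta)-\phi(z)(\tau-z)+O(1/\tau).
\end{equation}
Hence, uniformly in $1\le s\le n/2$,
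\[
R_n(s)=\frac{s}{1+r}\log\frac{2en}{s}-s\,\phi(z)\Big(\sqrt{2\log\frac ns}-z\Big)+O\Big(1+\frac{s}{\sqrt{\log(n/s)}}\Big).
\]
\end{theorem}

Our explicit priors are built from the standard Cauchy density $g$ and the three-point priors
\[
\pi[\eta,m]=(1-\eta)\delta_0+\tfrac12\eta\,(\delta_{m\sqrt v}+\delta_{-m\sqrt v}).
\]
To place the atoms, set
\begin{equation}\label{eq:hF}
h(w)=\log\{1-\eta+\eta e^{-m^2/2}\cosh(mw)\},\qquad
F_\eta(m)=\tfrac12\eta\vb m^2-\int\phi\,e^{h}h .
\end{equation}
Let $m_\eta$ be the smallest maximizer of $F_\eta$ on $[\tau-z-1,\tau-z+1]$. We shall see that $m_\eta=\tau-z+O(1/\tau)$ as $\eta\to0$.

Suppose first that $s$ is known, and let $\eta=s/n$. Let $\phat_{\mathsf T}$ be the Bayes \textsf{pde} for the prior with i.i.d.\ coordinates drawn from
\[
\pi_{\mathsf T}=(1-\xi)\,\pi[\eta,m_\eta]+\xi g,\qquad \xi=\tfrac12\eta^{1+\gamma},\qquad \gamma=v^2\vb/3 .
\]
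Let $\Pi_s^*$ be the prior that picks $s$ coordinates at random and sets them to $\pm m_\eta\sqrt v$ with independent fair signs, the others being zero.

\begin{theorem}\label{th:known}
For all $1\le s\le n$,
\[
\Ex(s,\phat_{\mathsf T})\le C+Cs(s/n)^c,\qquad B(\Pi_s^*)\ge R_n(s)-C-Cs(s/n)^c .
\]
\end{theorem}

Now let $s$ be unknown. The hierarchical prior $\Pi_{\mathsf H}$ is defined in two steps.
\begin{itemize}
\item[(i)] Draw $j\in\{1,\dots,\lceil\sqrt n\rceil\}$ with probability $\omega_j\propto1/(j\log^2(ej))$, and put $\eta_j=\min(j^2/n,1)$. Independently, draw $\xi\sim\mathrm{Beta}(1,n)$.
\item[(ii)] Given $(j,\xi)$, draw the $\theta_i$ i.i.d.\ from $(1-\xi)\,\pi[\eta_j,m_{\eta_j}]+\xi g$.
\end{itemize}

\begin{theorem}\label{th:hier}
The Bayes \textsf{pde} $\phat_{\mathsf H}$ for $\Pi_{\mathsf H}$ satisfies, for all $1\le s\le n$,
\[
\Ex(s,\phat_{\mathsf H})\le\tfrac12\log s+2\log\log(es)+C+Cs(s/n)^c .
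\]
\end{theorem}

In particular $\phat_{\mathsf H}$ is asymptotically minimax along every sequence with $s/n\to0$. It attains all three terms of the expansion if also $s\to\infty$.

Our main theorem shows that a proper prior can dispense with the term $s(s/n)^c$, over the whole range of $s$, and that no \textsf{pde} can dispense with the term $\frac12\log s$.

\begin{theorem}\label{th:price}
Fix $r\in(0,\infty)$ and a nondecreasing function $\Delta:\mathbb N\to[0,\infty)$. The following are equivalent.
\begin{itemize}
\item[(a)] There are \textsf{pdes} $\phat_n$ and a constant $C'$ such that $\Ex(s,\phat_n)\le\Delta(s)+C'$ for all $1\le s\le n$.
\item[(b)] Statement (a) holds with each $\phat_n$ the Bayes \textsf{pde} of a proper prior on $\RR^n$.
\item[(c)] $\sum_{s\ge1}s^{-1/2}e^{-\Delta(s)}<\infty$.
\end{itemize}
\end{theorem}

For example, $\Delta(s)=\frac12\log s+a\log\log(es)$ is attainable for $a>1$ and is not attainable for $a=1$. The priors in (b) come from a variational argument and are not explicit.

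\subsection{Discussion}

The closest earlier results concern the leading term $(1+r)^{-1}s\log(n/s)$. For known $s$ it is attained by the bi-grid prior \cite{MJ17}, by clustered discrete priors \cite{GM}, and by the horseshoe prior \cite{ZR}. For unknown $s$, Ro\v ckov\'a \cite{Roc} proved that hierarchical spike and slab priors attain it up to a constant factor. Zhai and Ro\v ckov\'a \cite{ZR} bounded the risk of a hierarchical horseshoe prior under a minimum signal strength condition. Adaptation with the exact constant is known for sparse Poisson counts \cite{YKK}. For the Gaussian problem we know of no earlier Bayes \textsf{pde} shown to adapt with the exact constant over $\Theta_n[s]$, and of no evaluation of $R_n(s)$ beyond first order. Higher order terms in sparse \emph{point} estimation go back at least to \cite{J94}.

The upper bound for the bi-grid prior in \cite{MJ17} has a remainder $O(s\sqrt{\log(n/s)})$, which is as large as the second term of $R_n(s)$. That term matters even at extreme sparsity. For $\eta=10^{-10}$ and $r=1$, the three terms in \eqref{eq:expansion} sum to only $84\%$ of $\vb L$. The transition at $r=(\sqrt5-1)/4$ found in \cite{MJ17} for grid priors does not appear in \eqref{eq:expansion}. By Theorem~\ref{th:known}, one pair of nonzero atoms is nearly least favorable for every $r$.

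The results have a common interpretation. Signals of size $m_\eta\sqrt v$ are invisible in $\X$, and each becomes visible with probability about $\vb$ once $\Y$ is also observed. Each signal so revealed costs about $\log(n/s)$. The number revealed is roughly binomial, so it determines $s$ to within about $\sqrt s$. A \textsf{pde} that is not told $s$ must pay for this information, which amounts to $\frac12\log s$.

Several of our tools are borrowed. The risk decomposition is from \cite{GLX}, and is used in the form given in \cite{MJ15,MJ17}. The relaxation of $R_n(s)$ to $n\beta(s/n)$ is the usual Bayes minimax method \cite{Jbook,MJ15}. Mixing over a square-root grid, and bounding the cost from below by a mutual information, are ideas from universal coding \cite{Ris,MF}. Lemma~\ref{lem:cond}(a) is a dimension-free comparison of a permutation mixture with its i.i.d.\ counterpart, of the kind developed in \cite{HN}; we prove the case needed directly. Lemma~\ref{lem:ekeland} rests on Ekeland's principle \cite{Eke}. It is related to the latent information priors of \cite{Kom} and to the completeness of generalized Bayes rules \cite{BGX}.

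\subsection{Adaptive minimaxity of a Spike and Slab prior}

The uniform slabs studied in \cite{MJ17} need both the value of $s$ and a bound on the signals. Heavy-tailed slabs and beta hyperpriors are standard remedies in point estimation \cite{JS,CV}. Let $\phat_{\mathsf S}$ be the Bayes \textsf{pde} for the prior
\[
\xi\sim\mathrm{Beta}(1,n),\qquad \theta_i\,|\,\xi\ \text{ i.i.d. from }(1-\xi)\delta_0+\xi g .
\]
This prior involves neither $s$ nor $r$.

\begin{theorem}\label{th:slab}
For every $r\in(0,\infty)$ and all $1\le s\le n$,
\[
\Ex(s,\phat_{\mathsf S})\le s\{\log\log(en/s)+C\}.
\]
\end{theorem}

Thus $\phat_{\mathsf S}$ attains the first two terms of $R_n(s)$ whenever $s/n\to0$.

\subsection{Organization of the Paper}

Theorems~\ref{th:risk}--\ref{th:price} are proved in Section~\ref{sec:main}, and Theorem~\ref{th:slab} in Section~\ref{sec:slab}. Section~\ref{sec:future} lists some remaining questions. The lemmas are proved in the Appendix.

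\section{Proof of the main results}\label{sec:main}

Let $Z\sim N(0,1)$. The statistic $\W=v(\X+\Y/r)\sim N_n(\thet,vI)$ is sufficient for $(\X,\Y)$. For a prior $\Pi$ write $M_t=\Pi*\phi_t$. Bayes' formula gives
\[
\phat_\Pi(\Y|\X)=\phi_r(\Y)\,\frac{(M_v/\phi_v)(\W)}{(M_1/\phi)(\X)},
\]
and therefore
\begin{equation}\label{eq:dec}
\rho(\thet,\phat_\Pi)=\frac{\|\thet\|^2}{2r}-\E\log\frac{M_v}{\phi_v}(\W)+\E\log\frac{M_1}{\phi}(\X).
\end{equation}
The \textsf{pde} $\phat_U=\phi_{1+r}(\bm y-\bm x)$ has constant risk $(n/2)\log v^{-1}$. So all Bayes risks are finite, and $\beta\le\frac12\log v^{-1}$.

For a second prior $\Pi'$, with marginals $M_t'$, the difference $B(\Pi',\phat_\Pi)-B(\Pi')$ is the conditional divergence between the two laws of $\Y$ given $\X$. By the chain rule, sufficiency and data processing,
\begin{equation}\label{eq:mismatch}
B(\Pi',\phat_\Pi)-B(\Pi')\le\KL(M_v'\|M_v)\le\KL(\Pi'\|\Pi).
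\end{equation}
We write $d(a\|a')$ for the divergence between Bernoulli laws, and recall that $d(a\|a')\le(a-a')^2/\{a'(1-a')\}$. Finally, the $n$-fold product of a univariate \textsf{pde} $\phat$ has maximum risk over $\Theta_n[s]$ at most
\begin{equation}\label{eq:product}
(n-s)\rho(0,\phat)+s\sup_\theta\rho(\theta,\phat).
\end{equation}

\emph{Sparse priors.} Given $\eta$ and a probability measure $\nu$, put $\pi_\nu=(1-\eta)\delta_0+\eta\nu$. The first lemma supplies proper priors with nearly flat risk, although the parameter space is not compact.

\begin{lemma}\label{lem:ekeland}
Let $0<\eta\le1$, $\varepsilon>0$, and let $\Gamma$ be a bounded Borel function on $\RR^n$. Put $J(\nu)=B(\pi_\nu)-\eta\int\Gamma\,d\nu$. There is a probability measure $\nu$ on $\RR^n$ with $J(\nu)\ge\sup J-\varepsilon$ and
\[
\sup_{\thet}\{\rho(\thet,\phat_{\pi_\nu})-\Gamma(\thet)\}\le\int\{\rho(\cdot,\phat_{\pi_\nu})-\Gamma\}\,d\nu+\varepsilon .
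\]
In particular, if a \textsf{pde} $\hat q$ has bounded risk on $\RR^n$, then some proper prior $\Pi$ satisfies $\rho(\thet,\phat_\Pi)\le\rho(\thet,\hat q)+\varepsilon$ for all $\thet$.
\end{lemma}

The second lemma passes from i.i.d.\ priors to priors supported on $\Theta_n[s]$. For $\nu$ on $\RR$, let $\Pi_{s,\nu}$ pick $s$ coordinates at random and draw them independently from $\nu$, the others being zero. Represent $\theta\sim\pi_\nu$ by a label $\zeta\sim\mathrm{Bernoulli}(\eta)$, with $\theta=0$ if $\zeta=0$ and $\theta\sim\nu$ if $\zeta=1$. For $W\sim N(\theta,v)$ define
\[
q(w)=\PP(\zeta=1|W=w),\qquad \kappa=\E[1-q(W)\,|\,\zeta=1].
\]
Thus $\kappa$ is the chance that a signal is missed. Fix once and for all
\[
K=\max\{|z|+1,\ 6/v,\ 2/\vb\},\qquad b=v\vb/3,
\]
so that $\gamma=vb$.

\begin{lemma}\label{lem:cond}
Let $1\le s<n$ and $\eta=s/n$.
\begin{itemize}
\item[(a)] $B(\Pi_{s,\nu})\ge nB(\pi_\nu)-\frac12\log\{4(1-\eta)/\kappa\}$.
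\item[(b)] If $\tau\ge1$ and $\nu\{|\theta|\le\sqrt v(\tau+K)\}\ge\frac12$, then $\kappa\ge c(1-\eta)$.
\item[(c)] If $\sup_\theta\rho(\theta,\phat_{\pi_\nu})\le\bar\rho$, then $\kappa\ge c(1-\eta)$, with $c$ depending only on $r$ and $\bar\rho$.
\end{itemize}
\end{lemma}

\subsection{Risk properties of three-point priors with a Cauchy component}

We use the standardized parameter $u=\theta/\sqrt v$, for which $\theta^2/(2r)=\vb u^2/2$. For the prior $\pi[\eta,m]$ we have $(M_v/\phi_v)(w\sqrt v)=e^{h(w)}$, with $h$ as in \eqref{eq:hF}. The first two terms of \eqref{eq:dec} are then
\[
f(u)=\vb u^2/2-\E h(u+Z),\qquad\text{and}\qquad F_\eta(m)=(1-\eta)f(0)+\eta f(m).
\]
The prior average of the third term is $\KL(M_1\|\phi)\ge0$. Hence, for every $m$,
\begin{equation}\label{eq:Fle}
F_\eta(m)\le B(\pi[\eta,m])\le\beta(\eta).
\end{equation}

\begin{lemma}\label{lem:three}
Take $m=m_\eta$. As $\eta\to0$, we have $m_\eta=\tau-z+O(1/\tau)$, $f(0)=O(\eta)$ and
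\[
F_\eta(m_\eta)/\eta=\vb\log(2e/\eta)-\phi(z)(\tau-z)+O(1/\tau).
\]
For all small $\eta$, moreover, $f(u)\le f(m_\eta)$ whenever $|u-\tau|\le K$.
\end{lemma}

Next we define one function that bounds the contribution of a signal coordinate under all of our priors. Let $g_t=g*\phi_t$. There is a constant $C_0$ such that $\bar\phi(x)=C_0e^{-x^2/6}$ dominates $\phi$ and all the densities $\pi[\eta,m_\eta]*\phi$, $0<\eta\le1$. To see this, let $\mu=|m_\eta|\sqrt v\le\tau+C$. Then $\eta=e^{-\tau^2/2}\le Ce^{-\mu^2/4}$, while $\mu^2/4+(|x|-\mu)^2/2\ge x^2/6$.

Given $\eta,\alpha\in(0,1]$ and a function $h$, which is either zero or of the form \eqref{eq:hF}, set $X=\theta+Z$ and
\begin{align*}
N(\theta)&=\E\log\Big\{e^{h(u+Z)}+\frac{\alpha\eta}{2}\,\frac{g_v}{\phi_v}(\theta+\sqrt vZ)\Big\},\\
D(\theta)&=\begin{cases}\E\log(1+\eta e^{X^2/2}),&|\theta|\le3\tau,\\[2pt]
\E\log\{(\bar\phi+\eta g_1)/\phi\}(X),&|\theta|>3\tau,\end{cases}\\
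U(\theta)&=\theta^2/(2r)-N(\theta)+D(\theta).
\end{align*}

\begin{lemma}\label{lem:env}
(a) For all such $\eta,\alpha,h$ and all $\theta$,
\[
U(\theta)\le(L-\theta^2/2)_++\log\alpha^{-1}+C(1+\tau).
\]
If $|u|\le(1+b)\tau$, then $D(\theta)\le C\eta^c$.

(b) Let $h$ correspond to $\pi[\eta,m_\eta]$, and let $\alpha=\eta^\gamma$. Then $U(\theta)\le f(m_\eta)+C\eta^c$ for all $\theta$ and all $\eta\in(0,1]$. For small $\eta$, also $U(\theta)\le f(m_\eta)-\tau$ whenever $|u|>\tau+K$.
\end{lemma}

For a hierarchical prior, the difficulty lies in the last term of \eqref{eq:dec}, because the data may push the hyperparameters to unsuitable values. Symmetry alone controls this effect for signals of moderate size.

\begin{lemma}\label{lem:exch}
Let $\Pi$ be any exchangeable prior. Let $\thet$ be supported in a disjoint union $T_0\cup T_1$ of size $s\le n\eta$. Write $M_1^{T_1}$ for the marginal of $M_1$ on the coordinates in $T_1$. Then
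\[
\E\log\frac{M_1}{\phi}(\X)\le\sum_{i\in T_0}\E\log(1+\eta e^{X_i^2/2})+\E\log\frac{M_1^{T_1}}{\phi}(\X_{T_1}).
\]
\end{lemma}

The next lemma applies to both $\phat_{\mathsf H}$ and $\phat_{\mathsf S}$.

\begin{lemma}\label{lem:hier}
Let $\Pi$ draw $j$ with probability $\omega_j$, independently $\xi\sim\mathrm{Beta}(1,n)$, and then $\theta_i$ i.i.d.\ from $(1-\xi)\pi_j+\xi g$. Suppose that each $\pi_j$ is $\delta_0$ or of the form $\pi[\eta',m_{\eta'}]$. Fix $j$, $\eta\in[s/n,1]$ and $\alpha\in(0,1]$, and define $U$ using $e^{h(w)}=\{(\pi_j*\phi_v)/\phi_v\}(w\sqrt v)$. Then
\[
\sup_{\Theta_n[s]}\rho(\thet,\phat_\Pi)\le-(n-s)\E h(Z)+s\sup_\theta U(\theta)+\alpha n\eta+\log(2/\omega_j).
\]
\end{lemma}

\subsection{Proof of Theorems \ref{th:risk} and \ref{th:known}}

\emph{The univariate problem.} Take $h$ and $\alpha$ as in Lemma~\ref{lem:env}(b), so that $\xi=\alpha\eta/2$ in $\pi_{\mathsf T}$. The marginals of $\pi_{\mathsf T}$ satisfy
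\[
M_v\ge(1-\xi)\{\pi[\eta,m_\eta]*\phi_v+\xi g_v\},\qquad
\frac{M_1}{\phi}(x)\le(1+\alpha/2)(1+\eta e^{x^2/2}),\qquad
M_1\le\bar\phi+\eta g_1 .
\]
At $\theta=0$ the last term of \eqref{eq:dec} is nonpositive, by Jensen's inequality. Since $-\log(1-\xi)\le\alpha\eta$, we obtain for the univariate rule
\begin{equation}\label{eq:T}
\rho(0,\phat_{\mathsf T})\le f(0)+\alpha\eta,\qquad \rho(\theta,\phat_{\mathsf T})\le U(\theta)+2\alpha .
\end{equation}
Integrate against $\pi_\nu$ and use Lemma~\ref{lem:env}(b) and \eqref{eq:Fle}. This gives
\begin{equation}\label{eq:betaF}
F_\eta(m_\eta)\le\beta(\eta)\le F_\eta(m_\eta)+C\eta^{1+c},
\end{equation}
and \eqref{eq:expansion} follows from Lemma~\ref{lem:three}. For small $\eta$ it also gives
\begin{equation}\label{eq:slack}
B(\pi_\nu)\le\beta(\eta)+C\eta^{1+c}-\eta\tau\,\nu\{|\theta|>\sqrt v(\tau+K)\}.
\end{equation}

\emph{Proof of \eqref{eq:Rbeta}.} Let $\eta=s/n$. Lemma~\ref{lem:ekeland}, in dimension one with $\Gamma=0$, yields $\nu$ such that
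\begin{equation}\label{eq:saddle}
B(\pi_\nu)\ge\beta(\eta)-\varepsilon,\qquad
\sup_\theta\rho(\theta,\phat_{\pi_\nu})\le\int\rho(\cdot,\phat_{\pi_\nu})\,d\nu+\varepsilon .
\end{equation}
By \eqref{eq:product}, $R_n(s)\le nB(\pi_\nu)+s\varepsilon\le n\beta(\eta)+s\varepsilon$. Letting $\varepsilon\to0$ proves the upper bound.

For the lower bound take $\varepsilon=1/n\le\eta$. If $s=n$, the product prior gives $R_n(n)\ge nB(\pi_\nu)\ge n\beta(1)-1$. If $s<n$, Lemma~\ref{lem:cond}(a) gives
\[
R_n(s)\ge B(\Pi_{s,\nu})\ge n\beta(\eta)-1-\tfrac12\log\{4(1-\eta)/\kappa\},
\]
so it suffices to show that $\kappa\ge c(1-\eta)$. By \eqref{eq:slack} and \eqref{eq:saddle}, $\nu\{|\theta|>\sqrt v(\tau+K)\}\le C/\tau$ for small $\eta$. So there is $\eta_0=\eta_0(r)$ such that Lemma~\ref{lem:cond}(b) applies for $\eta\le\eta_0$. For $\eta>\eta_0$, \eqref{eq:saddle} gives $\sup_\theta\rho(\theta,\phat_{\pi_\nu})\le\beta(1)/\eta_0+1$, and Lemma~\ref{lem:cond}(c) applies. This proves Theorem~\ref{th:risk}.

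\emph{Proof of Theorem~\ref{th:known}.} By \eqref{eq:product}, \eqref{eq:T} and Lemma~\ref{lem:env}(b), the maximum risk of $\phat_{\mathsf T}$ is at most $nF_\eta(m_\eta)+Cs\eta^c$. Now apply \eqref{eq:Fle} and \eqref{eq:Rbeta}.

For the second claim, let $\eta$ be small. As $|m_\eta|\le\tau+K$, Lemma~\ref{lem:cond}(a),(b) and \eqref{eq:Fle} give $B(\Pi_s^*)\ge nF_\eta(m_\eta)-C$. By \eqref{eq:betaF} and \eqref{eq:Rbeta}, this is at least $R_n(s)-C-Cs\eta^c$. If $\eta$ is bounded below, the claim is trivial because $R_n(s)\le Cn$. \qed

\subsection{Proof of Theorem \ref{th:hier}}

Put $\eta_*=s/n$, $j=\lceil\sqrt s\rceil$ and $\eta=\eta_j$, so that $\eta_*\le\eta\le4\eta_*$. Let $f$ correspond to $\pi[\eta,m_\eta]$. Lemma~\ref{lem:hier} with $\alpha=\eta^\gamma$ and Lemma~\ref{lem:env}(b) give
\[
\sup_{\Theta_n[s]}\rho(\thet,\phat_{\mathsf H})\le n\{(1-\eta_*)f(0)+\eta_*f(m_\eta)\}+Cs\eta_*^c+\log(2/\omega_j).
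\]
The last term is at most $\frac12\log s+2\log\log(es)+C$.

If $\eta>\frac12$, then $\eta_*>\frac18$ and the expression in braces is bounded. The first term is then absorbed into $Cs\eta_*^c$.

If $\eta\le\frac12$, let $M_v^*$ and $M_v$ be the marginals of $\pi[\eta_*,m_\eta]$ and $\pi[\eta,m_\eta]$. By \eqref{eq:Fle} and data processing,
\[
(1-\eta_*)f(0)+\eta_*f(m_\eta)=F_{\eta_*}(m_\eta)+\KL(M_v^*\|M_v)\le\beta(\eta_*)+d(\eta_*\|\eta).
\]
Here $n\,d(\eta_*\|\eta)\le2(j^2-s)^2/j^2\le8$. The theorem now follows from \eqref{eq:Rbeta}. \qed

\subsection{Proof of Theorem \ref{th:price}}

The sum of $s^{-1/2}$ over $j^2\le s<(j+1)^2$ lies in $[1,3]$. Since $\Delta$ is monotone, (c) is therefore equivalent to
\[
\Sigma:=\sum_{j\ge1}e^{-\Delta(j^2)}<\infty .
\]
It is clear that (b) implies (a).

\emph{(c) implies (b).} We may take $n\ge2$. For each $j\ge1$ with $j^2\le n/2$, consider the two levels $\eta=j^2/n$ and $\eta=1-j^2/n$. For each level choose $\nu$ satisfying \eqref{eq:saddle} with $\varepsilon=1/n$, and let $\phat^{\,\eta}$ be the $n$-fold product of $\phat_{\pi_\nu}$.

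Fix $s$ and put $\pi'=(1-s/n)\delta_0+(s/n)\nu$. By \eqref{eq:product}, \eqref{eq:saddle} and \eqref{eq:mismatch},
\[
\sup_{\Theta_n[s]}\rho(\thet,\phat^{\,\eta})\le nB(\pi',\phat_{\pi_\nu})+1\le n\beta(s/n)+n\,d(s/n\,\|\,\eta)+1 .
\]
Take $j=\max\{1,\lfloor\sqrt{\min(s,n-s)}\rfloor\}$, so that $j^2\le\min(s,n/2)$. One of its two levels has $|s-n\eta|\le2j$, and both have $n\eta(1-\eta)\ge j^2/2$. For that level, $n\,d(s/n\,\|\,\eta)\le8$.

Let $\hat q$ be the mixture of all the $\phat^{\,\eta}$, with weights proportional to $e^{-\Delta(j^2)}$. Then $\hat q\ge e^{-\Delta(j^2)}\phat^{\,\eta}/(2\Sigma)$ pointwise. Using \eqref{eq:Rbeta} and $\Delta(j^2)\le\Delta(s)$, we get
\[
\Ex(s,\hat q)\le\Delta(s)+\log(2\Sigma)+C\qquad(1\le s\le n).
\]
The case $s=n$ shows that $\hat q$ has bounded risk on $\RR^n$. By Lemma~\ref{lem:ekeland}, some proper Bayes \textsf{pde} has risk at most $\rho(\thet,\hat q)+1$ for all $\thet$. This proves (b).

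\emph{(a) implies (c).} Fix an integer $k$. Let $j$ be random in $\{1,\dots,k\}$, with probabilities $\lambda_j=e^{-\Delta(j^2)}/\Sigma_k$, where $\Sigma_k$ is the $k$th partial sum of $\Sigma$. Given $j$, draw $\thet$ from $\Pi^*_{j^2}$, and call the resulting prior $\bar\Pi$. We let $n\to\infty$ with $k$ fixed; the constants $C$ do not depend on $k$. Write $I$ for mutual information and $H$ for entropy. Then
\[
\sum_j\lambda_j\sup_{\Theta_n[j^2]}\rho(\thet,\phat_n)\ge B(\bar\Pi)=\sum_j\lambda_jB(\Pi^*_{j^2})+I(j;\Y|\X),
\]
and $I(j;\Y|\X)=I(j;\W)-I(j;\X)$ by sufficiency. So (a) and Theorem~\ref{th:known} imply
\begin{equation}\label{eq:info}
\sum_j\lambda_j\Delta(j^2)+C'+C\ge I(j;\W)-I(j;\X)-o(1).
\end{equation}

The past carries no information about $j$ in the limit. Indeed, let $M_1^{(j)}$ be the marginal of $\X$ given $j$. Lemma~\ref{lem:exch} with $T_1=\emptyset$ and $\eta=j^2/n$, followed by Lemma~\ref{lem:env}(a), gives
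\[
I(j;\X)\le\sum_j\lambda_j\KL(M_1^{(j)}\|\phi)\le C\sum_j\lambda_j\,j^2(j^2/n)^c\to0 .
\]

To bound $I(j;\W)$, let $Q_n$ count the $i$ with $|W_i|>\sqrt{2v\log n}$. The expected count among the zero coordinates tends to $0$. By Lemma~\ref{lem:three}, $m_{j^2/n}=\sqrt{2\log n}-z+o(1)$, so each signal is counted with probability tending to $1-\Phi(z)=\vb$. Given $j$, therefore, $Q_n$ converges in law to $Q\sim\mathrm{Bin}(j^2,\vb)$. Data processing, applied to $\min(Q_n,k^2)$, yields
\[
\liminf_n I(j;\W)\ge I(j;Q)=H(j)-H(j|Q).
\]
The estimate $\hat\jmath=\lfloor\sqrt{Q/\vb}\rfloor$ satisfies
\[
\E|\hat\jmath-j|\le1+\E\big(|Q/\vb-j^2|/j\big)\le1+\sqrt r .
\]
Comparing the law of $j-\hat\jmath$ with the one proportional to $e^{-|l|}$ on $\mathbb Z$ gives $H(j|Q)\le H(j-\hat\jmath)\le C$.

Finally, $H(j)=\sum_j\lambda_j\Delta(j^2)+\log\Sigma_k$. So \eqref{eq:info} gives $\log\Sigma_k\le C'+C$ for every $k$, and $\Sigma<\infty$. \qed

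\medskip
\emph{Remark.} The last argument uses (a) only for fixed $s$ and $n\to\infty$. The price must therefore be paid even in the sparsest regime.

\section{Risk properties of the Spike and Slab procedure}\label{sec:slab}

We prove Theorem~\ref{th:slab}. Apply Lemma~\ref{lem:hier} with the single component $\pi_j=\delta_0$, and with $h=0$, $\alpha=1$ and $\eta=s/n$. This gives
\[
\sup_{\Theta_n[s]}\rho(\thet,\phat_{\mathsf S})\le s\sup_\theta U(\theta)+s+\log2 .
\]
If $\eta$ is bounded below, then $U\le C$ by Lemma~\ref{lem:env}(a), and we are done. For small $\eta$, Theorem~\ref{th:risk} gives $R_n(s)\ge s\{\vb L-\phi(z)\tau-C\}$. Since $U$ is even, it suffices to show that
\begin{equation}\label{eq:slabgoal}
U(\theta)\le\vb L-\phi(z)\tau+\log L+C\qquad(u\ge0).
\end{equation}

If $u>(1+b)\tau$, then $(L-\theta^2/2)_+\le(\vb-2\gamma)L$, and \eqref{eq:slabgoal} follows from Lemma~\ref{lem:env}(a). For $u\le(1+b)\tau$ the same lemma gives $D\le C$. If $u\le\tau-K$, we use $N\ge0$ and $\vb K\ge2$ to get $U\le\vb L-2\tau+C$.

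Suppose finally that $\tau-K<u\le(1+b)\tau$. By \eqref{eq:cauchy} in the Appendix, $g_v(w\sqrt v)\ge c/(1+w^2)$. Also $\E\log\{1+(u+Z)^2\}\le\log L+C$. Hence
\[
N(\theta)\ge\E\{(u+Z)^2/2-L\}_+-\log L-C .
\]
Restrict the expectation to the event $\{Z>z\}$, which has probability $\vb$:
\[
\E\{(u+Z)^2/2-L\}_+\ge\vb(u^2/2-L)+u\,\phi(z).
\]
Thus $U\le\vb L-u\phi(z)+\log L+C$, which gives \eqref{eq:slabgoal} because $u>\tau-K$. \qed

\section{Future work}\label{sec:future}

The explicit prior $\Pi_{\mathsf H}$ attains the optimal price, up to a $\log\log$ term, only while $s(s/n)^c$ stays bounded. An explicit prior that does so for all $s$ would require more knowledge of the least favorable priors for moderate $\eta$. We have also not identified the limit of the bounded difference $n\beta(s/n)-R_n(s)$, nor the dependence of our constants on $r$.

\section{Appendix: Proof Details}

\subsection{Proofs of the lemmas on general sparse priors}

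\noindent\textbf{Proof of Lemma~\ref{lem:ekeland}.}
We use Ekeland's principle \cite{Eke} in the following form. Let $J$ be upper semicontinuous and bounded above on a complete metric space, and let $\varepsilon,\varepsilon'>0$. Then there is a point $\nu$ with $J(\nu)\ge\sup J-\varepsilon$ and $J(\nu')\le J(\nu)+\varepsilon'\,\mathrm{dist}(\nu,\nu')$ for all $\nu'$.

The probability measures on $\RR^n$ are complete under the total variation norm, and our $J$ is bounded. For any \textsf{pde} $\phat$ and $0<t<1$, the mixture $(1-t)\phat+t\phat_U$ has bounded risk, and this risk is at most $\rho(\thet,\phat)-\log(1-t)$. So $B(\Pi)$ is the infimum of $B(\Pi,\phat)$ over \textsf{pdes} with bounded risk. As an infimum of continuous functions, it is upper semicontinuous.

Take $\nu$ from Ekeland's principle with $\varepsilon'=\eta\varepsilon/2$. Fix $\thet$, put $\nu_t=(1-t)\nu+t\delta_{\thet}$, and write $\phat_t=\phat_{\pi_{\nu_t}}$. Since $B(\pi_\nu,\phat_t)\ge B(\pi_\nu)$,
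\[
J(\nu)+\eta\varepsilon t\ \ge\ J(\nu_t)\ \ge\ (1-t)J(\nu)+t\big[(1-\eta)\rho(0,\phat_t)+\eta\{\rho(\thet,\phat_t)-\Gamma(\thet)\}\big].
\]
So the bracket is at most $J(\nu)+\eta\varepsilon$. As $t\to0$, $\phat_t\to\phat_0$ pointwise. Fatou's lemma, applied to the nonnegative integrand $p\log(p/\phat_t)-p+\phat_t$ with $p$ the true density of $\Y$, shows that the same bound holds for $\phat_0=\phat_{\pi_\nu}$. Cancel $(1-\eta)\rho(0,\phat_0)$ from both sides and divide by $\eta$ to get the stated inequality.

For the last assertion take $\eta=1$ and $\Gamma=\rho(\cdot,\hat q)$. The integral is then $B(\nu)-B(\nu,\hat q)\le0$. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:cond}.}
(a) Let $\Pi=\pi_\nu^{\otimes n}$, with labels $\zeta_i$ and $S=\sum\zeta_i$. Then $\Pi_{s,\nu}$ is the law of $\thet$ given $S=s$, and $B(\Pi_{s,\nu},\phat_\Pi)=nB(\pi_\nu)$ by additivity. Given $\W$, draw new independent labels $\zeta_i'\sim\mathrm{Bernoulli}(q(W_i))$, with sum $S'$. The likelihood ratio of $\W$ under $\Pi_{s,\nu}$ and $\Pi$ is $\PP(S=s|\W)/\PP(S=s)$. By \eqref{eq:mismatch} and Jensen's inequality,
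\[
nB(\pi_\nu)-B(\Pi_{s,\nu})\le\E\Big[\log\frac{\PP(S=s|\W)}{\PP(S=s)}\,\Big|\,S=s\Big]\le\log\frac{\PP(S'=s\,|\,S=s)}{\PP(S=s)} .
\]
Let $\kappa'=\E[q(W)|\zeta=0]$. Then
\begin{equation}\label{eq:kappa}
\eta\kappa=(1-\eta)\kappa'=\E\,q(W)\{1-q(W)\}\le\eta(1-\eta),
\end{equation}
so $\kappa+\kappa'\le1$. Given $S=s$, the variable $S'$ is a sum of independent Bernoulli variables, with variance
\[
V=s\kappa(1-\kappa)+(n-s)\kappa'(1-\kappa')=s\kappa(2-\kappa-\kappa')\ge s\kappa .
\]
Its characteristic function is bounded in modulus by $e^{-V(1-\cos t)}\le e^{-2Vt^2/\pi^2}$ for $|t|\le\pi$. Fourier inversion gives $\PP(S'=s|S=s)\le(2V)^{-1/2}$. The standard bound $\PP(S=s)\ge\{8s(1-\eta)\}^{-1/2}$ \cite[Lemma 17.5.1]{CT} completes the proof.

(b) We have $q=\eta\ell/(1-\eta+\eta\ell)$, where $\ell(w)=\{(\nu*\phi_v)/\phi_v\}(w)\le e^{w^2/(2v)}$. If $|w|\le\tau\sqrt v$, then $\eta\ell\le1$, and so $1-q\ge(1-\eta)/2$. It remains to note that $\PP(|u+Z|\le\tau)\ge c$ when $|u|\le\tau+K$ and $\tau\ge1$.

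(c) Choose $t\ge2\sqrt r$ so large that $\Phi(-t/(2\sqrt r))\le e^{-4\bar\rho}/8$, and put $\sigma=\eta\,\nu([-2t,2t])/(1-\eta)$. If $|x-t|\le1$, the posterior probability of $\{\zeta=1,|\theta|\le2t\}$ given $X=x$ is at most $\sigma e^{(t+1)^2/2}$. Outside that event, $\theta$ is at distance at least $t/2$ from the interval $[t/2,3t/2]$. So $\phat_{\pi_\nu}(\cdot|x)$ gives this interval mass at most
\[
a=\sigma e^{(t+1)^2/2}+e^{-4\bar\rho}/8 .
\]
When $\theta=t$, the independent events $\{Y\in[t/2,3t/2]\}$ and $\{|X-t|\le1\}$ each have probability at least $\frac12$. Data processing gives
\[
\bar\rho\ge\rho(t,\phat_{\pi_\nu})\ge\tfrac12\big(\tfrac12\log a^{-1}-\log2\big).
\]
Hence $a\ge e^{-4\bar\rho}/4$, and so $\sigma\ge c$. Since $q(w)/\{1-q(w)\}\ge\sigma e^{-(2t|w|+2t^2)/v}$, it follows that $\kappa'\ge c$. By \eqref{eq:kappa}, $\kappa\ge c(1-\eta)$. \qed

\subsection{Proofs of the univariate risk bounds}

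\noindent\textbf{Proof of Lemma~\ref{lem:three}.}
Write $m=\tau-a$. The error terms below are uniform in $|a-z|\le1$. Let $\bar\Phi=1-\Phi$ and $\psi(y)=\E(Z-y)_+=\phi(y)-y\bar\Phi(y)$, so that $\psi'=-\bar\Phi$. Define $w_0$ by $e^{-mw_0}=\frac12\eta e^{-m^2/2}$. Then
\[
e^{h(w)}=1-\eta+e^{m(w-w_0)}+e^{-m(w+w_0)},\qquad y:=w_0-m=a+\frac{a^2/2+\log2}{m}.
\]
It follows that $h(w)=m(|w|-w_0)_++O(\eta+e^{-m||w|-w_0|})$. Since the normal density is bounded,
\[
\E h(m+Z)=m\psi(y)+O(1/\tau)=(\tau-a)\psi(a)-\bar\Phi(a)(a^2/2+\log2)+O(1/\tau).
\]

To evaluate $f(0)$, put $\Lambda(w)=\eta e^{-m^2/2}\cosh(mw)/(1-\eta)$ and $\chi(x)=x^{-1}\log(1+x)$. A change of measure gives
\[
f(0)=-\log(1-\eta)-\E\log\{1+\Lambda(Z)\}=-\log(1-\eta)-\frac{\eta}{1-\eta}\,\E\chi(\Lambda(m+Z)).
\]
For $\eta\le\frac12$, $\Lambda(w)$ lies between $e^{m(|w|-w_0)}$ and four times this value. As $1-x/2\le\chi(x)\le\min(1,x^{-1/2})$, we get
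\[
\chi(\Lambda(w))=1\{|w|\le w_0\}+O(e^{-m||w|-w_0|/2}).
\]
Hence $f(0)=\eta\{\bar\Phi(a)+O(1/\tau)\}$. Combining the two calculations,
\[
F_\eta(m)/\eta=\vb L-\tau G_1(a)+G_0(a)+O(1/\tau),
\]
where
\[
G_1(a)=\vb a+\psi(a),\qquad G_0(a)=\vb a^2/2+a\psi(a)+\bar\Phi(a)\{a^2/2+\log(2e)\}.
\]
Now $G_1'(z)=0$ and $G_1''=\phi>0$, while $G_0$ is smooth. Comparing the maximizer $a$ with $z$ gives $c\tau(a-z)^2\le C|a-z|+C/\tau$, so $a=z+O(1/\tau)$. The expansion follows from
\[
G_1(z)=\phi(z),\qquad G_0(z)=z\phi(z)+\vb\log(2e).
\]

For small $\eta$ the maximizer is interior, so $F_\eta'(m_\eta)=0$. The function $\phi e^h$ is the probability density $(1-\eta)\phi+\frac12\eta\{\phi(\cdot-m)+\phi(\cdot+m)\}$. Therefore
\[
\partial_m\int\phi e^hh=\int h\,\partial_m(\phi e^h)=\eta\,\E h'(m+Z).
\]
Thus $F_\eta'(m)=\eta f'(m)$, and so $f'(m_\eta)=0$.

The function $h$ is convex, being a log-Laplace transform. For small $\eta$, direct differentiation gives $h'(w_0+1)-h'(w_0-1)\ge m/2$. Since $w_0=\tau+O(1/\tau)$, it follows that
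\[
f''(u)=\vb-\E h''(u+Z)\le\vb-cm<0\qquad\text{for }|u-\tau|\le K .
\]
So $f$ is concave on this interval, and is maximized there at $m_\eta$. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:env}.}
Since $|(\log g)'|\le1$, we have for $0<t\le1$
\begin{equation}\label{eq:cauchy}
|\log g_t(x+y)-\log g(x)|\le|y|+C .
\end{equation}

(a) Keep only the Cauchy term in $N$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:Ncauchy}
\theta^2/(2r)-N(\theta)\le L-\theta^2/2+\log\alpha^{-1}-\log g(\theta)+C .
\end{equation}
If $|\theta|\le3\tau$, then $-\log g(\theta)\le|\theta|+C$ and
\[
D(\theta)\le\log2+\E(X^2/2-L)_+\le(\theta^2/2-L)_++|\theta|+C .
\]
The bound on $U$ follows in this case. If $|\theta|>3\tau$, use
\[
\bar\phi(x)+\eta g_1(x)\le Cg(x)(\eta+e^{-x^2/8}),\qquad \E e^{-X^2/8}\le e^{-\theta^2/10}\le\eta .
\]
Jensen's inequality gives $D(\theta)\le\theta^2/2-L+\log g(\theta)+C$. With \eqref{eq:Ncauchy}, this yields $U\le\log\alpha^{-1}+C$.

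For the bound on $D$, note that $k:=v(1+b)^2\le v+v^2\vb<1$. Put $t=(1-k)/2$, so that $k<1-t$. If $|u|\le(1+b)\tau$, then $\theta^2/2\le kL$. From $\log(1+x)\le x^t/t$ we obtain
\[
D(\theta)\le C\eta^t\exp\Big\{\frac{t\theta^2}{2(1-t)}\Big\}\le C\eta^{\,t\{1-k/(1-t)\}}=C\eta^c .
\]

(b) If $\eta$ is bounded below, then $|f(m_\eta)|\le C$, and $U\le C$ by part (a). So let $\eta$ be small and, by symmetry, $u\ge0$. Lemma~\ref{lem:three} gives $f(m_\eta)=\vb L-\phi(z)\tau+O(1)\ge\vb L-\tau/2$. We consider four zones. In the first three, $D\le C\eta^c$ by part (a), and we use $N\ge\E h(u+Z)$.

\emph{Zone 1: $u<\tau-K$.} Since $h\ge\log(1-\eta)$ and $\vb K\ge2$, we have
\[
U\le\vb(\tau-K)^2/2+C\le\vb L-2\tau+C .
\]

\emph{Zone 2: $|u-\tau|\le K$.} By Lemma~\ref{lem:three}, $U\le f(u)+C\eta^c\le f(m_\eta)+C\eta^c$.

\emph{Zone 3: $u=\tau+t$ with $K<t\le b\tau$.} With $m=m_\eta$, use $h(w)\ge mw-m^2/2-L-\log2$. Since $u-m=t+O(1)$,
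\[
U\le L-vu^2/2+(u-m)^2/2+C\le\vb L-v\tau t+\vb t^2/2+Ct .
\]
Here $\vb t\le\vb b\tau\le v\tau$. So for small $\eta$, $U\le\vb L-v\tau t/3\le\vb L-2\tau$, because $vK\ge6$.

\emph{Zone 4: $u>(1+b)\tau$.} Now $(L-\theta^2/2)_+\le(\vb-2\gamma)L$, and part (a) gives $U\le(\vb-\gamma)L+C\tau$.

In Zones 1, 3 and 4 it follows that $U\le f(m_\eta)-\tau$ for small $\eta$. \qed

\subsection{Proofs of the lemmas on hierarchical priors}

\noindent\textbf{Proof of Lemma~\ref{lem:exch}.}
Let $T_1^c$ be the complement of $T_1$. Factor $M_1$ as $M_1^{T_1}$ times the conditional density $M'$ of the coordinates in $T_1^c$. For each value of $\X_{T_1}$, the density $M'$ is symmetric in its arguments.

Let $P$ be the true density of $\X_{T_1^c}$, and let $\bar P$ be its average over all permutations of the coordinates. A symmetric function has the same mean under $P$ and $\bar P$. Together with $\KL(\bar P\|M')\ge0$, this gives
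\[
\E_P\log(M'/\phi)=\E_{\bar P}\log(M'/\phi)\le\E_{\bar P}\log(\bar P/\phi)=\E_P\log(\bar P/\phi).
\]
Since $\X_{T_1}$ is independent of $\X_{T_1^c}$, it remains to bound the right side.

If $\varsigma$ is a uniform random permutation of $T_1^c$, then
\[
(\bar P/\phi)(\X_{T_1^c})=\E_\varsigma\prod_{i\in T_0}\exp(\theta_iX_{\varsigma(i)}-\theta_i^2/2).
\]
Take the conditional expectation given $\X_{T_0}$. A factor with $\varsigma(i)\notin T_0$ has mean one, and any other factor is at most $\exp(X_{\varsigma(i)}^2/2)$. For $A\subset T_0$ we have
\[
\PP(\varsigma(T_0)\supset A)\le(|T_0|/|T_1^c|)^{|A|}\le\eta^{|A|}.
\]
Hence
\[
\E\big[\bar P/\phi\,\big|\,\X_{T_0}\big]\le\sum_{A\subset T_0}\eta^{|A|}\prod_{i\in A}e^{X_i^2/2}=\prod_{i\in T_0}(1+\eta e^{X_i^2/2}).
\]
Jensen's inequality finishes the proof. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:hier}.}
Fix $\thet\in\Theta_n[s]$ and a set $T$ of size $s$ that contains its support. We bound the two logarithmic terms in \eqref{eq:dec}.

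For $0\le k\le n$, the inequality $k!\ge x^ke^{-x}$ with $x=\alpha n\eta$ gives
\[
\E\,\xi^k(1-\xi)^{n-k}=\frac{n\,k!}{2n(2n-1)\cdots(2n-k)}\ge\frac{k!}{2(2n)^k}\ge\tfrac12e^{-\alpha n\eta}(\alpha\eta/2)^k .
\]
In $M_v$, keep only the given index $j$. Expand the product over coordinates, and keep only the terms whose Cauchy factors all have indices in $T$. This yields
\[
M_v(\bm w)\ge\tfrac12\omega_je^{-\alpha n\eta}\prod_{i\in T}\big(\pi_j*\phi_v+\tfrac12\alpha\eta g_v\big)(w_i)\prod_{i\notin T}(\pi_j*\phi_v)(w_i).
\]
Therefore
\[
\E\log\frac{M_v}{\phi_v}(\W)\ge\sum_{i\in T}N(\theta_i)+(n-s)\E h(Z)-\alpha n\eta-\log(2/\omega_j).
\]

For the other term, let $T_1=\{i\in T:|\theta_i|>3\tau\}$ and $T_0=T\setminus T_1$. Every component $\pi_{j'}$ satisfies $\pi_{j'}*\phi\le\bar\phi$. Also $\E\xi^k=k!\,n!/(n+k)!\le\eta^k$ for $k\le s$. Hence
\[
M_1^{T_1}(\bm x_{T_1})\le\E\prod_{i\in T_1}(\bar\phi+\xi g_1)(x_i)\le\prod_{i\in T_1}(\bar\phi+\eta g_1)(x_i).
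\]
Lemma~\ref{lem:exch} now gives $\E\log(M_1/\phi)(\X)\le\sum_{i\in T}D(\theta_i)$. Substituting both bounds in \eqref{eq:dec} proves the lemma. \qed

\end{document}
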